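\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[linesnumbered,ruled,noline,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}

\title{Constrained Spanning Trees and Matroid Bases\\ via Undominated Pieces and Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic $(1+\eps)$-approximation algorithm for the Constrained Spanning Tree problem that respects the budget exactly and runs in time $2^{O(\log^3(1/\eps))}$ times a polynomial in the input length. The scheme of Hassin and Levin (SICOMP 2004) has the factor $(1/\eps)^{O(1/\eps)}$ instead. Our bound holds for every linear matroid. We also settle the parameterized complexity of the underlying exact problem: in an arbitrary matroid with arbitrary costs, finding a cheapest basis of prescribed weight is fixed-parameter tractable in the size and dimension of the weights. Eisenbrand, Rohwedder and W\k{e}grzycki (FOCS 2024) proved this in the absence of costs.

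We use two ideas, the second a matroid analog of a step in the Knapsack algorithm of Bringmann, D\"urr and Polak (ESA 2024). First, small pieces of an optimal solution are themselves optimal and have few possible weights. In a linear matroid this lets us discard a constant fraction of all elements after logarithmically many guesses. Second, a \emph{balancing} step compares the optimum with a greedy solution. For weights bounded by $\Delta$ it decides all but $\Delta^{O(1)}$ elements, in any matroid.
\end{abstract}

\section{Introduction}

An instance of Constrained Spanning Tree is a connected multigraph with $n$ edges, in which edge $e$ has a weight $w(e)\in\mathbb N$ and a cost $c(e)\in\mathbb N$, together with a budget $\beta$. We look for a spanning tree attaining
$\OPT:=\min\{w(T) \mid T \text{ is a spanning tree},\ c(T)\le\beta\}$.
On a path with doubled edges this is the minimization version of Knapsack, so the problem is NP-hard~\cite{AAN82}. A \emph{$(1+\eps)$-approximation} is a spanning tree with $c(T)\le\beta$ and $w(T)\le(1+\eps)\OPT$. Ravi and Goemans~\cite{RG96} gave the first approximation scheme, and Hassin and Levin~\cite{HL04} removed $1/\eps$ from the exponent of $n$. To our knowledge, their exponential dependence on $1/\eps$ has not been improved since. In contrast, for Knapsack the dependence is now subquadratic~\cite{CLMZ26}, and for laminar matroids it is polynomial~\cite{DKS23b}.

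The classic scheme for Knapsack rounds one criterion to small integers and optimizes the other one exactly. For spanning trees, and more generally for matroids, this leads to the following problem.

\begin{definition}[Cheapest Exact Basis]
Given a matroid $M$ on a set $E$ of $n$ elements, weights $w\colon E\to\{-\Delta,\dots,\Delta\}^d$, costs $c\colon E\to\Z$ encoded in binary, and a target $t\in\Z^d$, find a basis $B$ with $w(B)=t$ that minimizes $c(B)$, or report that no basis has weight $t$.
\end{definition}

Consider $d=1$. Determinants solve the problem for graphs~\cite{BP87}, and with randomization for linear matroids~\cite{CGM92}, but in time polynomial in the \emph{value} of the largest cost. Thus both criteria must be rounded, and the resulting scheme violates the budget~\cite{HCP04}. Large costs can be handled by guessing how many elements of each weight are used and calling matroid intersection, which takes time $n^{O(\Delta)}$.

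Eisenbrand, Rohwedder and W\k{e}grzycki~\cite{ERW24} showed that the problem \emph{without costs} is fixed-parameter tractable in $\Delta$ and $d$. The version with costs was studied for weights from a finite abelian group by Liu and Xu~\cite{LX24} and by H\"orsch et al.~\cite{HIMOS24}, with positive results for restricted groups or restricted matroids. Table~\ref{tab} summarizes the bounds. Throughout, $\poly$ stands for a polynomial of absolute constant degree in the input length.

\begin{table}[h]
\centering\small
\caption{Algorithms for Constrained Spanning Tree (top) and for Cheapest Exact Basis with $d=1$ (bottom). A factor $\poly$ is omitted everywhere.}\label{tab}
\begin{tabular}{@{}lll@{}}
\toprule
Reference & Running time & Remarks\\
\midrule
Ravi and Goemans \cite{RG96} & $n^{O(1/\eps)}$ & \\
Hong, Chung and Park \cite{HCP04} & $(1/\eps)^{O(1)}$ & violates the budget\\
Hassin and Levin \cite{HL04} & $(1/\eps)^{O(1/\eps)}$ & \\
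Theorem \ref{thm:apx}, this work & $2^{O(\log^3(1/\eps))}$ & \\
\midrule
Matroid intersection & $n^{O(\Delta)}$ & all matroids\\
Camerini, Galbiati and Maffioli \cite{CGM92} & $(\Delta\cdot\|c\|_\infty)^{O(1)}$ & linear matroids, randomized\\
Eisenbrand et al.\ \cite{ERW24} & $\Delta^{O(\Delta)}$ & all matroids, no costs\\
Theorem \ref{thm:fpt}, this work & $\Delta^{O(\Delta)}$ & all matroids\\
Theorem \ref{thm:linear}, this work & $2^{O(\log^3\Delta)}$ & linear matroids\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our results}

All our algorithms are deterministic. The main result brings the dependence on $1/\eps$ down from exponential to quasi-polynomial.

\begin{theorem}\label{thm:apx}
For every $\eps\in(0,1/2]$, a $(1+\eps)$-approximation for Constrained Spanning Tree can be computed in time $2^{O(\log^3(1/\eps))}\cdot\poly$. The same holds with spanning trees replaced by the bases of a linear matroid. In the same time one can find an independent set of a linear matroid that respects the budget and has at least $1-\eps$ times the maximum weight of such a set.
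\end{theorem}

For the last problem, the best dependence on $1/\eps$ that we know of was also exponential~\cite{DKS23a}. Theorem~\ref{thm:apx} falls short of a fully polynomial scheme, and we leave open whether one exists.

\paragraph{Exact algorithms.}
We show that arbitrary costs do not affect the fixed-parameter tractability established in~\cite{ERW24}.

\begin{theorem}\label{thm:fpt}
For a matroid given by an independence oracle, Cheapest Exact Basis can be solved in time $(2d\Delta)^{O(d(2\Delta+1)^d)}\cdot\poly$.
\end{theorem}

For linear matroids we save one level of exponentiation, and this is what drives Theorem~\ref{thm:apx}.

\begin{theorem}\label{thm:linear}
For a linear matroid, Cheapest Exact Basis can be solved in time $2^{O((d\log(2d\Delta))^3)}\cdot\poly$.
\end{theorem}

In particular, finding a cheapest spanning tree of prescribed weight, with unary weights and binary costs, is not NP-hard unless all of NP can be solved in quasi-polynomial time. Better bounds are known in two special cases. Without costs there is a randomized $(d\Delta)^{O(d^2)}\cdot\poly$-time algorithm~\cite{ERW24}. For integer programs with bounded variables and fixed $d$, the dependence on $\Delta$ is polynomial of degree $O(d)$~\cite{CMZ26}.

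Our proofs also cover the group-constrained problem of~\cite{LX24,HIMOS24}.

\begin{theorem}\label{thm:group}
If the weights and the target come from a finite abelian group $\Gamma$, then Cheapest Exact Basis can be solved in time $|\Gamma|^{O(|\Gamma|)}\cdot\poly$ for arbitrary matroids, and in time $2^{O(\log^3|\Gamma|)}\cdot\poly$ for linear matroids.
\end{theorem}

\paragraph{Is linearity needed?}
Theorem~\ref{thm:linear} fails in the oracle model, by a construction of Doron-Arad, Kulik and Shachnai~\cite{DKS24}. Take $E=\{1,\dots,\Delta\}$ and $w(i)=i$. Some $t$ is the weight of $2^{\Omega(\Delta)}$ sets of size $\lfloor\Delta/2\rfloor$. No two of them differ by a single exchange, so removing any of them from the bases of the uniform matroid leaves a matroid. A deterministic algorithm must query all these sets before it can conclude that none is a basis. Hence for $d=1$ the exponent in Theorem~\ref{thm:fpt} is optimal up to a factor $O(\log\Delta)$.

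\subsection{Technical overview}

Our approach has parallels with the Knapsack algorithm of Bringmann, D\"urr and Polak~\cite{BDP24}. It cuts an optimal solution into small pieces, and uses that each piece is Pareto optimal and has its weight in a short interval. Beforehand, it balances the instance: an exchange argument against the greedy solution separates good and bad items, on which the optimum is almost determined, from medium items. Our use of pieces resembles theirs, and our balancing step borrows their split into good, bad and medium items. Their max-plus convolution has no counterpart here, since pieces of different bases need not fit together.

\subsubsection*{Undominated pieces}

An $r$-element piece of the optimal basis need not be the cheapest $r$-set of its weight, since a cheaper set may be incompatible with the rest of the basis. It is, however, \emph{undominated} in a linear-algebraic sense, which comes from the theory of representative families~\cite{Lov77,Marx09,FLPS16}. In a matroid of rank $\rho$ there are at most $\binom\rho r$ undominated sets of each weight. The usual algorithms let $r$ grow up to $\rho$ and take time $2^{\Theta(\rho)}$.

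We stop at $r=O(\log\Delta)$. Suppose that $\rho\le n/2$. Pieces have only $O(r\Delta)$ possible weights, so at most an $O(r\Delta)/2^r$ fraction of all $r$-sets is undominated. Yet \emph{every} $r$-subset of the optimal basis is undominated. From this we deduce that fewer than $r$ elements of the optimal basis identify a superset of it with at most $7n/8$ elements. This is a simple instance of the fingerprint and container method~\cite{KW82,BMS15,ST15}. We recurse on that superset, and pass to the dual matroid whenever $\rho>n/2$.

\begin{lemma}\label{lem:pieces}
Suppose we are given a linear matroid and an integer $r\ge1$ such that the $r$-subsets of $E$ have at most $(3/2)^r$ distinct weights. Then Cheapest Exact Basis can be solved in time $n^{O(r\log n)}\cdot\poly$.
\end{lemma}

\subsubsection*{Balancing}

To remove the superpolynomial dependence on $n$, we compare the optimum with a greedy basis $B_0$ for the Lagrangian costs. As in~\cite{ERW24}, we look for many exchanges between two fixed weight classes, but in our setting none of them may increase the Lagrangian cost. We count such exchanges by a quantity that turns out to be monotone, subadditive, and stable under small changes of the basis. It shows that the optimum is close to $B_0$, and it also identifies the few elements on which the two can differ.

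\begin{lemma}\label{lem:balance}
For any matroid, one can partition $E$ in polynomial time into good, bad and medium elements, such that there are $(2d\Delta)^{O(d)}$ medium elements and, if the instance is feasible, some optimal solution contains all good elements and no bad element.
\end{lemma}

\subsection{Outline}

Section~\ref{sec:prelim} collects standard facts on matroids. Section~\ref{sec:pieces} proves Lemma~\ref{lem:pieces}. In Section~\ref{sec:balance} we prove Lemma~\ref{lem:balance} and deduce Theorems~\ref{thm:fpt}, \ref{thm:linear} and~\ref{thm:group}. Section~\ref{sec:apx} derives Theorem~\ref{thm:apx}.

\section{Preliminaries}\label{sec:prelim}

We assume $d,\Delta\ge1$. For a function $g$ on $E$ and $S\subseteq E$ we write $g(S):=\sum_{e\in S}g(e)$. We abbreviate $S\cup\{e\}$ and $S\setminus\{e\}$ by $S+e$ and $S-e$. The rank of $M$ is $\rho$ and its closure operator is $\cl$. We write $M|S$, $M/S$ and $M^*$ for restriction, contraction and dual. The bases of $M^*$ are the complements of the bases of $M$. See~\cite[Chapters 39--41]{Sch03} for the matroid facts below.

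\paragraph{Greedy bases.}
The \emph{greedy basis} for a linear order $\prec$ on $E$ consists of all $e$ with $e\notin\cl(\{f\mid f\prec e\})$. The order is \emph{sorted by $g$} if $e\prec f$ implies $g(e)\le g(f)$.

\begin{fact}\label{fact:greedy}
\begin{enumerate}[(i)]
\item If $\prec$ is sorted by $g$, then the greedy basis minimizes $g$ among all bases. If moreover ties are broken in favor of a basis $B$ that minimizes $g$, then $B$ is the greedy basis.
\item If a basis $B$ is not the greedy basis, then there are $x\in B$ and $y\notin B$ such that $y\prec x$ and $B-x+y$ is a basis.
\end{enumerate}
\end{fact}

\paragraph{The base polytope.}
Let $P(M)$ be the convex hull of the indicator vectors of the bases.

\begin{fact}\label{fact:polytope}
\begin{enumerate}[(i)]
\item Every nonempty face of $P(M)$ is the base polytope of a matroid on $E$.
\item (Matroid intersection.) For a partition of $E$ into sets $E_a$ and integers $h_a$, the polytope $\{z\in P(M)\mid z(E_a)=h_a\text{ for all }a\}$ has integral vertices. A cheapest vertex, if there is any, can be found in polynomial time.
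\item (\cite{GLS88}.) In polynomial time one can find a cheapest vertex of the intersection of $P(M)$ with a rational affine subspace and write it as a convex combination of bases, or report that the intersection is empty.
\end{enumerate}
\end{fact}

\paragraph{Linear matroids.}
A linear matroid is given by the columns of a matrix over $\mathbb Q$ or over a finite field. The spanning trees of a connected graph are the bases of its incidence matrix over $\mathbb F_2$. We keep all representations in the standard form $[I\mid D]$, which has $\rho$ rows. Minors and duals are then obtained by pivoting, deleting rows and columns, and transposing $D$. Up to sign, all entries arising in this way are quotients of two minors of the input matrix, so their encoding length stays polynomial.

\paragraph{Uniqueness of the optimum.}
We replace the cost of the $i$-th element $e$ by $2^nc(e)+2^{i-1}$. This preserves all strict inequalities between costs of subsets. Hence in Sections~\ref{sec:pieces} and~\ref{sec:balance} we assume that \emph{distinct subsets have distinct costs}. We denote by $B^*$ the unique optimal solution of a feasible instance. Our algorithms only ever output bases of weight $t$, so infeasible instances need no separate analysis.

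\section{Algorithm for instances with few elements}\label{sec:pieces}

In this section we prove Lemma~\ref{lem:pieces}. The weights may come from any abelian group. Note that the assumption on $r$ is preserved when we delete elements or pass to the dual matroid.

\paragraph{Idea.}
For an $r$-set $X\subseteq E$, consider the $\rho\times r$ matrix formed by its columns, taken in a fixed order of $E$. Let $v_X$ be the vector of all $\binom\rho r$ maximal minors of this matrix.

\begin{definition}
An $r$-set $X$ is \emph{undominated} if $v_X$ is not in the linear span of
\[
\{v_{X'}\mid X'\subseteq E,\ |X'|=r,\ w(X')=w(X),\ c(X')<c(X)\}.
\]
For $|S|\le r$, let $N(S)$ be the number of undominated $r$-sets that contain $S$.
\end{definition}

Having guessed a small set $S\subseteq B^*$, we keep only the elements that often occur together with $S$ in undominated sets. If this loses an element of $B^*$, then adding that element to $S$ decreases $N(S)$ sharply. Since $N(\emptyset)$ is small, this cannot happen $r$ times.

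\paragraph{Algorithm.}
For $|S|<r$ with $N(S)>0$, define the \emph{container}
\[
U(S):=S\cup\Big\{e\in E\setminus S\ \Big|\ N(S+e)\ge\frac{r-|S|}{3\rho/2}\cdot N(S)\Big\}.
\]
Algorithm~\ref{alg} recurses on all containers. The symbol $\bot$ means that no solution was found, and the complement of $\bot$ is $\bot$.

\begin{algorithm}[h]
\DontPrintSemicolon
\caption{$\textsc{Solve}(M,c,t)$, the algorithm of Lemma~\ref{lem:pieces}. Here $E$, $n$ and $\rho$ refer to the current matroid $M$.}\label{alg}
\If{$\rho>n/2$}{
  \Return the complement in $E$ of $\textsc{Solve}(M^*,-c,w(E)-t)$\;
}
\If{$\rho\le4r$}{
  \Return the cheapest basis of weight $t$ (or $\bot$), by trying all $\rho$-subsets\;
}
Compute all undominated $r$-sets and the numbers $N(S)$\;
\ForEach{$S\subseteq E$ with $|S|<r$ and $N(S)>0$ such that $U(S)$ has rank $\rho$}{
  $B_S\gets\textsc{Solve}(M|U(S),c,t)$\;
}
\Return the cheapest $B_S\ne\bot$, or $\bot$ if there is none\;
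\end{algorithm}

\subsection{Correctness of Algorithm \ref{alg}}

In the next three lemmas we assume $4r<\rho\le n/2$. The first one takes the place of the Pareto optimality of partial solutions in~\cite{BDP24}. Its proof is the standard argument for representative families~\cite{Lov77,FLPS16}.

\begin{lemma}\label{lem:undominated}
Every $r$-subset of $B^*$ is undominated, and $N(\emptyset)\le(3\rho/2)^r/r!$.
\end{lemma}

\begin{proof}
Let $X\subseteq B^*$ have size $r$, and let $Z:=B^*\setminus X$. For an $r$-set $X'$, form the $\rho\times\rho$ matrix that has the columns of $X'$ followed by those of $Z$. By Laplace expansion its determinant equals $\varphi(v_{X'})$, for a linear function $\varphi$ that depends only on $Z$. Since $B^*$ is a basis, $\varphi(v_X)\neq0$. If $X$ were dominated, then by linearity $\varphi(v_{X'})\ne0$ for some $X'$ with $w(X')=w(X)$ and $c(X')<c(X)$. Then $X'$ is disjoint from $Z$, and $X'\cup Z$ is a basis of weight $t$ that is cheaper than $B^*$. This is a contradiction.

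The vectors $v_X$ of the undominated sets of one fixed weight are linearly independent, because the most expensive set in a linear dependency would be dominated. So each weight has at most $\binom\rho r\le\rho^r/r!$ undominated sets, and there are at most $(3/2)^r$ weights.
\end{proof}

\begin{lemma}\label{lem:small}
Every container has at most $7n/8$ elements.
\end{lemma}

\begin{proof}
Double counting gives $\sum_{e\notin S}N(S+e)=(r-|S|)N(S)>0$. Hence at most $3\rho/2$ elements pass the threshold in the definition of $U(S)$. We get $|U(S)|\le r+3\rho/2\le7\rho/4\le7n/8$.
\end{proof}

\begin{lemma}\label{lem:contains}
Some container contains $B^*$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:undominated} we have $N(S)\ge1$ for every $S\subseteq B^*$ with $|S|\le r$. Suppose that no container contains $B^*$. Start with $S_0:=\emptyset$. For $i=0,\dots,r-1$, pick an element $e\in B^*\setminus U(S_i)$ and set $S_{i+1}:=S_i+e$. Then $|S_i|=i$, and the definition of $U(S_i)$ gives $N(S_{i+1})<\frac{r-i}{3\rho/2}N(S_i)$. Multiplying these inequalities and using Lemma~\ref{lem:undominated} again, we obtain the contradiction
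\[
1\le N(S_r)<\frac{r!}{(3\rho/2)^r}\cdot N(\emptyset)\le1.\qedhere
\]
\end{proof}

\begin{lemma}[Correctness of Algorithm~\ref{alg}]\label{lem:correct}
Algorithm~\ref{alg} solves Cheapest Exact Basis.
\end{lemma}

\begin{proof}
We use induction on $n$. Complementation maps the bases of $M$ of weight $t$ bijectively to the bases of $M^*$ of weight $w(E)-t$, and $-c(E\setminus B)=c(B)-c(E)$. As $M^*$ has rank $n-\rho$, the case $\rho>n/2$ reduces to the case $\rho\le n/2$. If $\rho\le4r$, the algorithm searches exhaustively. Otherwise all recursive calls are on fewer elements by Lemma~\ref{lem:small}, so they are answered correctly. Each returns $\bot$ or a basis of $M$ of weight $t$. The container of Lemma~\ref{lem:contains} has rank $\rho$, and its call returns $B^*$.
\end{proof}

\subsection{Running time of Algorithm \ref{alg}}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg} runs in time $n^{O(r\log n)}\cdot\poly$.
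\end{lemma}

\begin{proof}
The exhaustive search tries at most $n^{4r}$ sets. To find the undominated sets, we group the at most $n^r$ vectors $v_X$ by weight and run Gaussian elimination on each group in order of increasing cost. These vectors have at most $n^r$ entries. Thus one call takes time $n^{O(r)}\cdot\poly$, apart from its at most $n^r$ recursive calls. Two dualization steps never follow each other, so by Lemma~\ref{lem:small} the recursion has depth $O(\log n)$.
\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} together prove Lemma~\ref{lem:pieces}.

\section{Balancing instances}\label{sec:balance}

In this section $M$ is an arbitrary matroid. Let $E_a$ be the set of elements of weight $a$, and let $\kappa\le(2\Delta+1)^d$ be the number of weights that occur. The indices $a,b$ always range over these weights. For a set $X\subseteq E$ we write $X_a:=X\cap E_a$.

\subsection{Counting improving exchanges}

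Let $B$ be a basis, let $X\subseteq B$ and $Y\subseteq E\setminus B$, and let $\prec$ be a linear order on a set containing $X\cup Y$. Then $X$ is a basis of the minor $(M/(B\setminus X))|(X\cup Y)$. If $Z$ is the greedy basis of this minor, we define the \emph{exchange number}
\[
\nu_B(X,Y):=|Z\cap Y|=|X\setminus Z|.
\]
It counts the elements that the greedy algorithm replaces when it may remove only elements of $X$ and insert only elements of $Y$. Clearly $\nu_B(X,Y)\le\min\{|X|,|Y|\}$. For $e\in X\cup Y$ we have
\begin{equation}\label{eq:greedy}
e\in Z\iff e\notin\cl(\Pi_e),\qquad\text{where }\Pi_e:=(B\setminus X)\cup\{f\in X\cup Y\mid f\prec e\}.
\end{equation}

\begin{lemma}\label{lem:subadd}
For fixed $B$ and $\prec$, the function $\nu_B(X,Y)$ is monotone and subadditive in each of its two arguments.
\end{lemma}

\begin{proof}
Replace $X$ by a subset $X'$. Then every set $\Pi_e$ can only grow, so by~\eqref{eq:greedy} no element of $X'\cup Y$ enters the greedy basis. Counting the selected elements of $Y$ gives $\nu_B(X',Y)\le\nu_B(X,Y)$. Counting the rejected elements of $X'$ gives $\nu_B(X',Y)\ge|X'\setminus Z|$. Summing the latter over the parts $X'$ of a partition of $X$ yields subadditivity.

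Now replace $Y$ by a subset $Y'$. Then every set $\Pi_e$ can only shrink, so no element of $X\cup Y'$ leaves the greedy basis. Counting the rejected elements of $X$ gives $\nu_B(X,Y')\le\nu_B(X,Y)$. Counting the selected elements of $Y'$ gives $\nu_B(X,Y')\ge|Z\cap Y'|$, which again yields subadditivity.
\end{proof}

Next we show that exchanges with large exchange numbers can be combined freely.

\begin{lemma}\label{lem:execute}
Fix an order $\prec$ on $E$ and a basis $B$. Let $(X^1,Y^1),\dots,(X^\ell,Y^\ell)$ be pairs, not necessarily distinct, with $\nu_B(X^i,Y^i)\ge3\ell$. Then there are $2\ell$ distinct elements $x_i\in X^i$ and $y_i\in Y^i$ with $y_i\prec x_i$ such that $(B\setminus\{x_1,\dots,x_\ell\})\cup\{y_1,\dots,y_\ell\}$ is a basis.
\end{lemma}

\begin{proof}
Let $x\in B$ and $y\notin B$ be such that $B':=B-x+y$ is a basis. We claim that for all $X\subseteq B$ and $Y\subseteq E\setminus B$,
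\begin{equation}\label{eq:stable}
\nu_{B'}(X-x,Y-y)\ge\nu_B(X,Y)-3.
\end{equation}
Indeed, the numbers $\nu_B(X+x,Y+y)$ and $\nu_{B'}(X-x+y,Y-y+x)$ are defined by the same minor. If $Z$ is its greedy basis, they equal $|Z\cap(Y+y)|$ and $|Z\cap(Y-y+x)|$, so the second is at least the first minus one. The first is at least $\nu_B(X,Y)$ by monotonicity. By subadditivity, dropping $y$ and $x$ from the arguments of the second loses at most two more. This proves~\eqref{eq:stable}.

We now perform the exchanges one at a time, and remove the used elements from all pairs. After $i-1$ exchanges, the $i$-th pair has exchange number at least $3\ell-3(i-1)>0$ by~\eqref{eq:stable}. Hence Fact~\ref{fact:greedy}(ii), applied to the corresponding minor, provides $x_i$ and $y_i$.
\end{proof}

\subsection{The optimum is close to a greedy basis}

We first construct the analog of the maximum prefix solution for Knapsack.

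\begin{claim}\label{cla:start}
For a feasible instance, one can find in polynomial time a basis $B_0$ that satisfies $\|w(B_0)-t\|_\infty\le2d\Delta$ and, for some $\pi\in\mathbb R^d$, minimizes $\bar c(e):=c(e)-\langle\pi,w(e)\rangle$ among all bases.
\end{claim}

\begin{proof}
By Fact~\ref{fact:polytope}(iii), compute a cheapest vertex $\bar z$ of $\{z\in P(M)\mid\sum_ez_ew(e)=t\}$ and write it as a convex combination of bases. Let $B_0$ be one with a positive coefficient. Then $B_0$ is a vertex of the smallest face $F$ of $P(M)$ that contains $\bar z$. By LP duality there is $\pi$ such that $\bar z$ minimizes $\bar c$ over $P(M)$, and then so does every point of $F$.

Since $\bar z$ becomes a vertex after adding $d$ equations, $\dim F\le d$. By Fact~\ref{fact:polytope}(i), we can walk within $F$ from $B_0$ to any vertex $B$ of $F$ by $|B\setminus B_0|$ single exchanges. These steps have disjoint supports and are thus linearly independent. Hence $|B\setminus B_0|\le d$, and so $\|w(B)-w(B_0)\|_\infty\le2d\Delta$. The claim follows because $t$ is a convex combination of such vectors $w(B)$.
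\end{proof}

Set $D:=(2d\Delta)^d$. It bounds the absolute value of every minor of a matrix with $d$ rows and entries in $[-2\Delta,2\Delta]$. Further set
\[
L:=(d+1)D,\qquad R:=2d\Delta+6\Delta L\kappa^2,\qquad k:=3L\kappa^2+d^2DR,
\]
and note that $k=(2d\Delta)^{O(d)}$.

\begin{lemma}\label{lem:prox}
We have $|B^*\setminus B_0|\le k$.
\end{lemma}

\begin{proof}
Let $X:=B^*\setminus B_0$, $Y:=B_0\setminus B^*$ and $K:=|X|=|Y|$. Sort $E$ by $\bar c$, breaking ties in favor of $B_0$. In the minor that defines $\nu_{B^*}(X,Y)$, the set $Y$ is a basis that minimizes $\bar c$. By Fact~\ref{fact:greedy}(i) it is the greedy basis, so $\nu_{B^*}(X,Y)=K$.

Consider a network with a left and a right node for every weight. The arc from the source to left node $a$ has capacity $|X_a|$. The arc from left node $a$ to right node $b$ has capacity $\nu_{B^*}(X_a,Y_b)$. The arc from right node $b$ to the sink has capacity $|Y_b|$. Take any cut, and let $S$ be its left nodes on the source side and $T$ its right nodes on the sink side. By Lemma~\ref{lem:subadd} its capacity is
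\[
\sum_{a\notin S}|X_a|+\sum_{a\in S,\,b\in T}\nu_{B^*}(X_a,Y_b)+\sum_{b\notin T}|Y_b|\ \ge\ \nu_{B^*}(X,Y)=K.
\]
Thus there is a flow of value $K$. It saturates all arcs at the source and at the sink, so its values $f_{ab}$ on the middle arcs satisfy
\[
\sum_{a,b}f_{ab}=K\qquad\text{and}\qquad\sum_{a,b}f_{ab}\,(b-a)=w(B_0)-t.
\]
Call $(a,b)$ \emph{rich} if $f_{ab}\ge3L$. Let $A$ be the matrix that has a column $b-a$ for every rich pair, and let $f'$ be the restriction of $f$ to the rich pairs. The other pairs carry total flow at most $3L\kappa^2$. Together with Claim~\ref{cla:start}, this shows that $u:=Af'$ satisfies $\|u\|_\infty\le R$.

Suppose that $Ag=0$ for some nonzero $g\ge0$, and choose such a $g$ with minimal support. It has at most $d+1$ nonzero entries, and by Cramer's rule it can be scaled so that they are integers of size at most $D$. Apply Lemma~\ref{lem:execute} to $B^*$ and the list that contains each rich pair $(X_a,Y_b)$ exactly $g_{ab}$ times. This is allowed, since the list has length at most $L$ and $\nu_{B^*}(X_a,Y_b)\ge f_{ab}\ge3L$. We obtain a basis $B\ne B^*$ with $w(B)=t+Ag=t$ and $\bar c(B)\le\bar c(B^*)$. As the two bases have equal weights, $c(B)\le c(B^*)$. This contradicts the uniqueness of the optimum.

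Hence no such $g$ exists, which means that the polyhedron $\{z\ge0\mid Az=u\}$ is bounded. Each of its vertices has at most $d$ nonzero entries, and by Cramer's rule each entry is at most $dD\|u\|_\infty$. Since $f'$ is a convex combination of vertices, $\|f'\|_1\le d^2DR$. We conclude that $K\le3L\kappa^2+d^2DR=k$.
\end{proof}

\subsection{Good, bad and medium elements}

It remains to locate the elements on which $B^*$ and $B_0$ may differ. Call a basis $B$ \emph{count-optimal} if it is the cheapest among the bases that have exactly $|B_a|$ elements of weight $a$, for every $a$. Clearly $B^*$ is count-optimal.

\begin{claim}\label{cla:prices}
For every count-optimal basis $B$ there are reals $\lambda_a$ such that $B$ is the unique basis that minimizes $c_\lambda(e):=c(e)-\lambda_{w(e)}$.
\end{claim}

\begin{proof}
Let $c'$ be obtained from $c$ by adding $1/(n+1)$ to the cost of each element of $B$. Since costs of subsets are distinct integers, $B$ is still count-optimal for $c'$. By Fact~\ref{fact:polytope}(ii), it minimizes $c'$ over $\{z\in P(M)\mid z(E_a)=|B_a|\text{ for all }a\}$. By LP duality there are $\lambda_a$ such that $B$ minimizes $c'(e)-\lambda_{w(e)}$ over $P(M)$. Thus every basis $B'\ne B$ has $c_\lambda(B')-c_\lambda(B)\ge|B\setminus B'|/(n+1)>0$.
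\end{proof}

We do not know the prices $\lambda_a$. However, if $B$ is close to $B_0$, then we can compute an upper bound on each difference $\lambda_b-\lambda_a$, and this suffices.

\begin{lemma}\label{lem:candidates}
Given any basis $B_0$ and integer $k\ge0$, one can compute in polynomial time a set $Q\subseteq E\setminus B_0$ of size at most $\kappa^2k$ such that $B\setminus B_0\subseteq Q$ for every count-optimal basis $B$ with $|B\setminus B_0|\le k$.
\end{lemma}

\begin{proof}
Let $X:=B_0$ and $Y:=E\setminus B_0$. For $s\in\Z\cup\{\infty\}$, order $X_a\cup Y_b$ so that both $X_a$ and $Y_b$ are sorted by $c$, and $y\in Y_b$ precedes $x\in X_a$ if and only if $c(y)\le c(x)+s$. Let $\nu_{ab}(s)$ be the value of $\nu_{B_0}(X_a,Y_b)$ for this order. By~\eqref{eq:greedy}, applied to the elements of $Y_b$, it is non-decreasing in $s$. It is zero for $s<-2\|c\|_\infty$ and constant for $s\ge2\|c\|_\infty$. So binary search finds the largest $s_{ab}\in\Z\cup\{\infty\}$ with $\nu_{ab}(s_{ab})\le k$.

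For each $b$ we define an order $\prec_b$ on $X\cup Y_b$. It sorts by the key $c(x)+s_{ab}$ for $x\in X_a$ and by the key $c(y)$ for $y\in Y_b$. Ties are broken in favor of $Y_b$, and then by $c$. Let $Q^b$ be the part of $Y_b$ in the greedy basis of $M|(X\cup Y_b)$ for this order, and let $Q:=\bigcup_bQ^b$. Lemma~\ref{lem:subadd}, applied to $\prec_b$, gives
\[
|Q^b|=\nu_{B_0}(X,Y_b)\le\sum_a\nu_{ab}(s_{ab})\le\kappa k,
\]
and hence $|Q|\le\kappa^2k$.

Now let $B$ be as in the statement, with prices $\lambda$ from Claim~\ref{cla:prices}. Let $\prec$ sort $E$ by $c_\lambda$, with ties broken in favor of $Y$. Then $B$ is the greedy basis for $\prec$, so for this order $\nu_{B_0}(X,Y)=|B\setminus B_0|\le k$. On $X_a\cup Y_b$, the order $\prec$ coincides with the one defining $\nu_{ab}(\lfloor\lambda_b-\lambda_a\rfloor)$. By monotonicity this number is at most $k$, and therefore $\lfloor\lambda_b-\lambda_a\rfloor\le s_{ab}$.

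It follows that for $y\in Y_b$, every element that precedes $y$ in $\prec_b$ also precedes $y$ in $\prec$. If $y\in B$, then $y$ is not spanned by its predecessors in $\prec$. So it is not spanned by its predecessors in $\prec_b$ either, and $y\in Q^b$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:balance}]
Compute $B_0$ by Claim~\ref{cla:start}. (If its linear program is infeasible, then so is the instance, and we declare all elements bad.) By Lemmas~\ref{lem:prox} and~\ref{lem:candidates} we find $Q\subseteq E\setminus B_0$ with $B^*\setminus B_0\subseteq Q$. The set $E\setminus B^*$ is a count-optimal basis of $M^*$ for the costs $-c$, and it has at most $k$ elements outside of $E\setminus B_0$. So Lemma~\ref{lem:candidates}, applied to the dual, yields $Q'\subseteq B_0$ with $B_0\setminus B^*\subseteq Q'$. The good elements are $B_0\setminus Q'$, the medium elements are $Q\cup Q'$, and all others are bad. There are at most $2\kappa^2k=(2d\Delta)^{O(d)}$ medium elements.
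\end{proof}

We can now derive the exact algorithms.

\begin{proof}[Proof of Theorem~\ref{thm:fpt}]
Compute $B_0$ by Claim~\ref{cla:start}. Enumerate the at most $(2k+1)^\kappa$ integer vectors $h$ with $\big|h_a-|B_0\cap E_a|\big|\le k$ for all $a$. For those with $\sum_ah_a\,a=t$, find the cheapest basis with these counts by Fact~\ref{fact:polytope}(ii). By Lemma~\ref{lem:prox}, the best basis found is $B^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Apply Lemma~\ref{lem:balance}, contract the good elements, subtract their weight from $t$, and delete the bad elements. Since $B_0$ contains all good elements and no bad ones, every basis of this minor extends by the good elements to a basis of $M$. The minor has $n'=(2d\Delta)^{O(d)}$ elements. Its $r$-subsets have at most $(2r\Delta+1)^d$ distinct weights, which is at most $(3/2)^r$ for a suitable $r=O(d\log(2d\Delta))$. Lemma~\ref{lem:pieces} therefore takes time $2^{O(r\log^2n')}\cdot\poly=2^{O((d\log(2d\Delta))^3)}\cdot\poly$.
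\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Now $\kappa\le|\Gamma|$. Let $B_0$ be the cheapest basis, sort $E$ by $c$, and set $X:=B^*\setminus B_0$ and $Y:=B_0\setminus B^*$. As in Lemma~\ref{lem:prox}, we have $\nu_{B^*}(X,Y)=|X|$. If $|X|\ge3|\Gamma|^3$, then by Lemma~\ref{lem:subadd} some pair has $\nu_{B^*}(X_a,Y_b)\ge3|\Gamma|$. Lemma~\ref{lem:execute}, applied to $|\Gamma|$ copies of this pair, gives a cheaper basis of weight $t+|\Gamma|(b-a)=t$. This is impossible, so $|B^*\setminus B_0|<3|\Gamma|^3$. Lemma~\ref{lem:candidates} uses the weights only to partition $E$. Hence the two preceding proofs apply with $k=3|\Gamma|^3$ and $r=O(\log|\Gamma|)$.
\end{proof}

\section{From exact weights to approximation}\label{sec:apx}

Rounding all weights directly would require $\Delta\approx n/\eps$. To obtain $\Delta=O(1/\eps^2)$, we show that some near-optimal solution is within $O(1/\eps)$ exchanges of one of polynomially many greedy bases. The treatment of light elements below is the Lagrangian argument of Ravi and Goemans~\cite{RG96}.

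\begin{lemma}\label{lem:additive}
Given a linear matroid, functions $w,c\colon E\to\Z$, a budget $\beta$ and positive integers $\theta,q$, one can compute in time $2^{O(\log^3(2q))}\cdot\poly$ a list of bases of cost at most $\beta$ with the following property. For every basis $B^*$ with $c(B^*)\le\beta$ and $\sum_{e\in B^*}|w(e)|\le\theta$, the list contains a basis of weight at most $w(B^*)+4\theta/q$.
\end{lemma}

\begin{proof}
Delete all elements with $|w(e)|>\theta$. If this lowers the rank, then no such $B^*$ exists and we return the empty list. Call an element \emph{light} if $|w(e)|\le\theta/q$, and let $E'$ be the set of light elements.

Let $g_\mu:=(1-\mu)c+\mu w$. We increase $\mu$ through the interval $(0,1)$ and keep $E'$ sorted by $g_\mu$. Whenever values cross, we update the order by transpositions of adjacent tied elements. Every pair crosses at most once, so we obtain orders $\prec_1,\dots,\prec_p$ with $p=O(n^2)$. Each of them is sorted by $g_\mu$ for some $\mu\in(0,1)$, and consecutive ones differ by one adjacent transposition. The first is also sorted by $c$, and the last by $w$.

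For each $j$, extend the greedy basis of $M|E'$ for $\prec_j$ arbitrarily to a basis $A_j$ of $M$. Define two-dimensional weights
\[
\hat w_j(e):=\big(\lfloor q^2w(e)/\theta\rfloor,\ \mathbf 1[e\notin A_j]\big)\in\{-q^2,\dots,q^2\}^2.
\]
For each target in $\{-nq^2,\dots,nq^2\}\times\{0,\dots,q\}$, solve Cheapest Exact Basis for $\hat w_j$ by Theorem~\ref{thm:linear}, and put the result on the list if its cost is at most $\beta$. This takes the claimed time.

For correctness, let $H:=B^*\setminus E'$, so that $|H|\le q$. The set $B^*\cap E'$ is a basis of $(M/H)|E'$. Let $B_j$ be the union of $H$ and the greedy basis of $(M/H)|E'$ for $\prec_j$. Then $B_j$ is a basis of $M$, and $g(B_j)\le g(B^*)$ whenever $\prec_j$ is sorted by $g$. An element that is selected greedily after contracting $H$ is also selected without the contraction. Hence $B_j\setminus A_j\subseteq H$.

We have $c(B_1)\le c(B^*)\le\beta$. Let $j$ be the last index with $c(B_j)\le\beta$. If $j=p$, then $w(B_j)\le w(B^*)$. Otherwise $c(B_{j+1})>c(B^*)$, while $g_\mu(B_{j+1})\le g_\mu(B^*)$ for some $\mu\in(0,1)$, so $w(B_{j+1})<w(B^*)$. The bases $B_j$ and $B_{j+1}$ can differ only in the two transposed elements, which are light. In both cases we get
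\[
w(B_j)\le w(B^*)+2\theta/q.
\]

The vector $\hat w_j(B_j)$ is one of the targets that we try. For it we find a basis $B$ with $c(B)\le c(B_j)\le\beta$ and $\hat w_j(B)=\hat w_j(B_j)$. By the second coordinate, $|B\setminus A_j|=|B_j\setminus A_j|\le q$, and therefore $|B\setminus B_j|\le2q$. By the first coordinate, $B\setminus B_j$ and $B_j\setminus B$ have the same total weight after rounding each weight down to a multiple of $\theta/q^2$. Thus
\[
w(B)\le w(B_j)+2q\cdot\theta/q^2\le w(B^*)+4\theta/q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
Set $q:=\lceil8/\eps\rceil$. Apply Lemma~\ref{lem:additive} for $\theta=1,2,4,\dots$, up to the first value that is at least $\sum_e|w(e)|$, and return the lightest basis found. If $\OPT\ge1$, then some $\theta$ satisfies $\OPT\le\theta<2\,\OPT$, and the additive error is at most $8\,\OPT/q\le\eps\,\OPT$. If $\OPT=0$, then $\theta=1$ gives an error less than one, so the result is optimal by integrality.

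For the maximization problem, add a parallel copy of every element, with weight and cost zero. Every independent set of the original matroid extends to a basis by adding copies. Conversely, removing the copies from a basis leaves an independent set. Neither step changes the weight or the cost. Running the algorithm above with the weights $-w$ again gives additive error at most $\eps$ times the optimum.
\end{proof}

\end{document}
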